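# Interior polynomials: a degree formula for polymatroids and coefficientwise minimality of the standard orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kálmán and Tóthmérész expressed the degree and leading coefficient of the interior polynomial of a digraph through minimum dijoins. We extend the hypergraph case of both formulas to all integer polymatroids, a case they left open. For hypergraphs we also identify every coefficient: the coefficient of $t^k$ is the dimension of a space of $k\times k$ minors. Finally, we prove that the standard orientation of a bipartite graph minimizes every coefficient of the interior polynomial among all orientations. This proves a strengthening of a conjecture of Kálmán and Tóthmérész.

## 1. Introduction

For polynomials, $g\preceq h$ means that each coefficient of $g$ is at most the corresponding coefficient of $h$. We write $\mathbf 1_X$ for an indicator vector and $z(X)=\sum_{i\in X}z_i$. Graphs may have parallel edges.

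Let $A$ be a totally unimodular matrix of rank $r$ with columns $a_e\in\mathbb Z^m$, $e\in E$. Put $\tilde{\mathcal Q}_A=\operatorname{conv}(\{0\}\cup\{a_e:e\in E\})$. The *interior polynomial* $I_A$ is defined by
$$\sum_{k\ge0}|k\tilde{\mathcal Q}_A\cap\mathbb Z^m|\,t^k=\frac{I_A(t)}{(1-t)^{r+1}}.$$
When $A$ is the incidence matrix of a digraph $D$, we write $I_D$.

There is also an interior polynomial for polymatroids [K, BKP]. Let $E=\{1,\dots,n\}$ with $n\ge1$, and let $f:2^E\to\mathbb Z$ be submodular with $f(\emptyset)=0$. The associated *polymatroid* is
$$P=\{a\in\mathbb Z^E: a(X)\le f(X)\text{ for all }X,\ a(E)=f(E)\}.$$
An element $i$ is *active* for $a\in P$ if $a-\mathbf 1_i+\mathbf 1_j\notin P$ for all $j<i$. With $\operatorname{Act}(a)$ the set of active elements,
$$I_P(t)=\sum_{a\in P}t^{\,n-|\operatorname{Act}(a)|}.$$

The two notions meet in hypergraphs. Let $G$ be a connected bipartite graph with nonempty classes $U,W$. Its *standard orientation* $D_0$ directs every edge from $U$ to $W$. A *hypertree* is a vector $(\deg_T(u)-1)_{u\in U}$, where $T$ is a spanning tree of $G$. The hypertrees form a polymatroid $P_G$ [K], and $I_{D_0}=I_{P_G}$ [KP].

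### Previous results

A *dijoin* is an edge set meeting every directed cut. Let $\nu(D)$ be the minimum size of a dijoin. The main theorem of Kálmán and Tóthmérész [KT1] states that, for a connected digraph with vertex set $V$,
$$\deg I_D=|V|-1-\nu(D).\tag{1}$$
They also show that the leading coefficient counts the net degree vectors of minimum dijoins, and they extend both results to oriented regular matroids. Among the questions they leave open are the following two.

**A degree formula for polymatroids.** This is stated as unknown in [KT1]. Individual coefficients of $I_P$ are studied in [GYJ, GJMY], but I know of no earlier degree formula.

**Comparison of orientations.** A digraph is *semi-balanced* if every cycle has equally many edges in its two directions. Kálmán and Tóthmérész conjectured that $I_{D_0}\preceq I_D$ for every semi-balanced orientation $D$ of $G$ ([KT2]; [KT1, Conjecture 3.1]). The best partial results I know are these:

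- $\deg I_{D_0}\le\deg I_D$ for every orientation $D$. This is deduced from (1) in [KT1].
- $I_{D_0}(1)\le I_D(1)$ when $G$ is planar and $D$ is semi-balanced. This is the dual form of a 2026 theorem of Liu and Xu [LX], which settled a conjecture of Bandekar et al. [B+].

### New results

For a polymatroid put $p(X)=f(E)-f(E\setminus X)$. Call $z\in\mathbb Z^E$ a *strict cover* if $z(X)\ge p(X)+1$ for every nonempty $X\subseteq E$. Let $\nu(P)$ be the minimum of $z(E)$ over strict covers.

**Theorem A.** *For every polymatroid $P$,*
$$\deg I_P=n+f(E)-\nu(P),\qquad \nu(P)=\max_{\pi}\sum_{X\in\pi}\bigl(p(X)+1\bigr),$$
*where $\pi$ ranges over partitions of $E$ into nonempty sets. For each strict cover $z$ with $z(E)=\nu(P)$, the sets $B$ with $z-\mathbf 1_B\in P$ are the bases of a loopless matroid $N_z$. The leading coefficient of $I_P$ is the sum of the Tutte evaluations $T_{N_z}(1,0)$ over these $z$.*

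For $P=P_G$ we have $n+f(E)=|V|-1$, and $p(X)+1$ is the number of components of $G-X$. The degree vector on $U$ of any dijoin of $D_0$ is a strict cover, and comparison with (1) gives $\nu(P_G)=\nu(D_0)$. So Theorem A extends the hypergraph case of (1).

For the next theorem, let $\mathcal Z_G$ be the space of real $U\times W$ matrices that are supported on the edges of $G$ and have all row and column sums zero. Let $\mathcal M_k$ be the span of the $k\times k$ minors, viewed as polynomial functions on $\mathcal Z_G$, with $\mathcal M_0=\mathbb R$.

**Theorem B.** *Let $G$ be a connected bipartite graph with standard orientation $D_0$.*

1. *$I_{D_0}(t)=\sum_k(\dim\mathcal M_k)\,t^k$. In particular, $\deg I_{D_0}$ is the maximum rank of a matrix in $\mathcal Z_G$.*
2. *$I_{D_0}\preceq I_D$ for every orientation $D$ of $G$.*

Part 2 proves the conjecture without the hypothesis that $D$ be semi-balanced. It comes from a lower bound that holds for all regular matroids.

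Let $F=\ker A$, and let $S$ be the graded ring of real polynomial functions on $F$. A *circuit vector* is a nonzero $c\in F$ of minimal support, scaled to have entries in $\{0,\pm1\}$. For $Q\in S$, let $\deg_cQ$ be the degree in $s$ of $Q(x+sc)\in S[s]$. Define
$$\mathcal H(A)=\{Q\in S:\ \deg_cQ<\tfrac12|\operatorname{supp}c|\text{ for every circuit vector }c\}.$$
This space is graded, since it is the common kernel of powers of directional derivatives. Let $H_A(t)$ be its Hilbert series. Negating columns of $A$ only changes the signs of coordinates, so $H_A$ does not depend on the orientation.

**Theorem C.** *$H_A\preceq I_A$ for every totally unimodular matrix $A$.*

The space $\mathcal H(A)$ is modelled on the spaces of zonotopal algebra [HR, AP], with the degree bounds halved. The wall-crossing step in its analysis is analogous to the grade restriction rule in geometric invariant theory [HL]. No results from those theories are needed.

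## 2. Proof of Theorem A

The function $p$ is supermodular, and
$$P=\{a\in\mathbb Z^E:a(X)\ge p(X)\text{ for all }X,\ a(E)=p(E)\}.$$
We use that $P\ne\emptyset$, together with two standard facts [F, M].

- **(P1)** If $a,b\in P$ and $b_j>a_j$, then there is $i$ with $a_i>b_i$ and $a-\mathbf 1_i+\mathbf 1_j\in P$.
- **(P2)** If $z\in\mathbb Z^E$ satisfies $z(X)\ge p(X)$ for all $X$, then $z\ge a$ for some $a\in P$.

For any $z\in\mathbb Z^E$, property (P1) shows that $\{B:z-\mathbf 1_B\in P\}$ is either empty or the set of bases of a matroid $N_z$. Put $\mu(z)=0$ in the first case and $\mu(z)=T_{N_z}(1,0)$ in the second.

Recall that $T_N(1,0)$ counts the bases of external activity zero. These are the bases $B$ such that
$$\text{for every }i\notin B\text{ there is }j\in B\text{ with }j<i\text{ and }B-j+i\text{ a basis}.\tag{2}$$
This number is positive when $N$ is loopless.

**Step 1: activities.** Fix $a\in P$, and call $X$ *tight* if $a(X)=p(X)$. The set $E$ is tight, and tight sets are closed under intersection by supermodularity. So each $i$ lies in a smallest tight set $X_i$.

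For $j\neq i$, the vector $a-\mathbf 1_i+\mathbf 1_j$ lies in $P$ exactly when no tight set contains $i$ and misses $j$. This says that $j\in X_i$. Therefore:

- (i) the smallest element of any nonempty tight set is active;
- (ii) if $i$ is inactive, then $j=\min X_i$ is active, $j<i$, and $a-\mathbf 1_i+\mathbf 1_j\in P$.

**Step 2: an expansion.** By the binomial theorem,
$$I_P(1+s)=\sum_{a\in P}\ \sum_{B\supseteq\operatorname{Act}(a)}s^{\,n-|B|}.$$
Group the pairs $(a,B)$ by $z=a+\mathbf 1_B$, and note that $|B|=z(E)-f(E)$. Every such $z$ is a strict cover. Indeed, a nonempty $X$ either has $a(X)\ge p(X)+1$, or is tight and then meets $B$ by (i).

Now fix $z$ and a basis $B$ of $N_z$, and put $a=z-\mathbf 1_B$. For $i\notin B$ and $j\in B$ we have $a-\mathbf 1_i+\mathbf 1_j=z-\mathbf 1_{B-j+i}$. So (2) implies $B\supseteq\operatorname{Act}(a)$, and the converse follows from (ii). Hence
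$$I_P(1+s)=\sum_{z\text{ strict cover}}\mu(z)\,s^{\,n+f(E)-z(E)}.\tag{3}$$

**Step 3: minimum strict covers.** Strict covers exist by Step 2, and they satisfy $z(E)>f(E)$. Let $z$ be one with $z(E)=\nu(P)$. Call a nonempty set $X$ *critical* if $z(X)=p(X)+1$. Every $i$ lies in a critical set, because $z-\mathbf 1_i$ is not a strict cover.

Suppose $a\in P$ and $a\le z$. For a critical set $X\ni i$ we get $z_i-a_i\le z(X)-a(X)\le1$. Thus $z-a$ is a $0/1$ vector.

By (P2), for each $i$ there is $a\in P$ with $a\le z-\mathbf 1_i$. So $N_z$ has a basis containing $i$. Hence $N_z$ is a loopless matroid and $\mu(z)>0$. Since $I_P(1+s)$ and $I_P(t)$ have the same degree and leading coefficient, (3) gives both formulas.

The partition formula follows from the usual uncrossing argument for Dilworth truncation. If $X,Y$ are critical and intersect, then
$$z(X\cup Y)+z(X\cap Y)=p(X)+p(Y)+2\le p(X\cup Y)+p(X\cap Y)+2,$$
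so $X\cup Y$ is critical. The maximal critical sets therefore form a partition $\pi$ with $z(E)=\sum_{X\in\pi}(p(X)+1)$. For any other partition this sum is at most $z(E)$, because $z$ is a strict cover. ∎

The multigraded form of the sum in Step 2 is, up to signs, the cave polynomial of Cid-Ruiz, Matherne and Shapiro [CMS].

## 3. Proof of Theorem C

Let $x_e\in S$ be the $e$-th coordinate function on $F$. For $\varphi\in F$ put
$$\varphi^+=\{e:\varphi_e>0\},\qquad \varphi^-=\{e:\varphi_e<0\},\qquad m_\varphi=\prod_{e\in\varphi^+}x_e.$$
We use *conformal decomposition*: every $\varphi\in F$ is a nonnegative combination of circuit vectors $c$ with $c^+\subseteq\varphi^+$ and $c^-\subseteq\varphi^-$.

For $y\in\mathbb R^E$ define the homogeneous ideal
$$J_y=(m_\varphi:\varphi\in F,\ y\cdot\varphi>0)\subseteq S.$$
By conformal decomposition, $J_y$ is generated by the $m_c$ for circuit vectors $c$ with $y\cdot c>0$.

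Fix $w\in\mathbb R_{>0}^E$ with the following two properties.

- **(W1)** Distinct circuit vectors $c$ have distinct values $w\cdot c$. Comparing $c$ with $-c$ shows in particular that $w\cdot c\ne0$.
- **(W2)** If $c$ is a circuit vector with $w\cdot c>0$, then $|c^+|\ge|c^-|$.

A generic vector near the all-ones vector has both properties. They persist when columns of $A$ are deleted.

We will show that $S/J_w$ has Hilbert series $I_A$, and that $\mathcal H(A)$ injects into $S/J_w$.

### 3.1. The quotient $S/J_w$

Let $\Delta$ be the simplicial complex of subsets of $E$ that contain no $c^+$, where $c$ is a circuit vector with $w\cdot c>0$. Let $\mathbb R[\Delta]$ be its Stanley–Reisner ring, in variables $X_e$.

Choose $r$ linearly independent rows of $A$. Let $\theta=(\theta_1,\dots,\theta_r)$ be the corresponding linear forms in the $X_e$. Then $S=\mathbb R[X_e:e\in E]/(\theta)$ and $S/J_w=\mathbb R[\Delta]/(\theta)$.

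We use three standard facts [St, Chapters I–III].

- The Stanley–Reisner ring of a triangulated ball or sphere is Cohen–Macaulay.
- For a complex of dimension $r-1$, a sequence of $r$ linear forms is a system of parameters if the coefficient columns indexed by each face are linearly independent.
- A graded Cohen–Macaulay algebra is free over the polynomial ring generated by a homogeneous system of parameters.

The next lemma is standard in the theory of regular triangulations (compare [Stu, Chapter 8]).

**Lemma 1.** *The ring $\mathbb R[\Delta]$ is a free module over the polynomial ring $\mathbb R[\theta]$, and $S/J_w$ has Hilbert series $I_A(t)$.*

*Proof.* Let $q$ lie in the cone $\Gamma=A\mathbb R^E_{\ge0}$. Minimize $w\cdot x$ subject to $x\ge0$ and $Ax=q$. A minimizer $x$ exists because $w>0$. Its support lies in $\Delta$, since otherwise some $x-\varepsilon c$ would be feasible and better.

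Conversely, let $x$ be feasible with support in $\Delta$, and let $x'\ne x$ be feasible. Every circuit vector $c$ in a conformal decomposition of $x-x'$ has $c^+\subseteq\operatorname{supp}x$. Hence $w\cdot c<0$, and $c(E)\le0$ by (W2) applied to $-c$. It follows that
$$w\cdot x<w\cdot x'\qquad\text{and}\qquad x(E)\le x'(E).\tag{4}$$
So each $q\in\Gamma$ has a unique representation $q=Ax$ with $x\ge0$ and $\operatorname{supp}x\in\Delta$.

Faces of $\Delta$ index independent columns, because a set containing $\operatorname{supp}c$ contains both $c^+$ and $(-c)^+$. Thus $\Delta$ defines a simplicial fan with support $\Gamma$, and so it triangulates a ball or sphere of dimension $r-1$. The three facts above give freeness.

By total unimodularity, $q$ is integral exactly when its representation $x$ is integral. By (4), $q\in k\tilde{\mathcal Q}_A$ exactly when $x(E)\le k$. So the lattice points of $k\tilde{\mathcal Q}_A$ correspond to the nonzero monomials of $\mathbb R[\Delta]$ of degree at most $k$. Hence $\mathbb R[\Delta]$ has Hilbert series $I_A(t)/(1-t)^r$. By freeness, its quotient by $\theta$ has Hilbert series $I_A(t)$. ∎

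### 3.2. Crossing a wall

**Lemma 2.** *Let $y\in\mathbb R^E$, and let $c$ be a circuit vector with $y\cdot c=0$. If $Q\in J_y+(m_c)$ and $\deg_cQ<|c^+|$, then $Q\in J_y$.*

*Proof.* Put $C=\operatorname{supp}c$. Let $K$ be the ideal generated by the products
$$n_\varphi=\prod_{e\in\varphi^+\setminus C}x_e\qquad(\varphi\in F,\ y\cdot\varphi>0).$$
Clearly $J_y\subseteq K$. For large $\lambda$, the vector $\varphi+\lambda c$ has positive support $c^+\cup(\varphi^+\setminus C)$, and $y\cdot(\varphi+\lambda c)=y\cdot\varphi>0$. Hence $m_cn_\varphi\in J_y$, which gives
$$m_cK\subseteq J_y.\tag{5}$$

Let $S_0\subseteq S$ be the subring of polynomials invariant under translation along $c$. Choose a linear form $\tau$ on $F$ with $\tau(c)=1$. Then $S=S_0[\tau]$, and $\deg_c$ is the degree in $\tau$.

All $n_\varphi$ lie in $S_0$, so $S/K=(S_0/K_0)[\tau]$, where $K_0$ is the ideal they generate in $S_0$. For $e\in c^+$ we have $x_e-\tau\in S_0$. So $m_c$ is monic in $\tau$, of degree $|c^+|$.

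Write $Q=Q_0+m_cR$ with $Q_0\in J_y$. Then $Q\equiv m_cR\pmod K$. Over any coefficient ring, a nonzero multiple of a monic polynomial has at least the degree of that polynomial. Since $\deg_cQ<|c^+|$, this forces $R\in K$. Now (5) gives $Q\in J_y$. ∎

### 3.3. Injectivity

**Proposition 3.** *Let $Q\in J_w$. If $\deg_cQ<|c^+|$ for every circuit vector $c$ with $w\cdot c>0$, then $Q=0$.*

*Proof.* We induct on $|E|$. If $F=0$ then $J_w=0$ and there is nothing to prove. Assume $F\ne0$, and suppose $Q\ne0$.

Fix $e$ with $x_e\ne0$ in $S$. Let $\ell$ be the number of $g\in E$ with $x_g=x_e$ in $S$. Steps 1–3 show that $x_e^\ell$ divides $Q$.

**Step 1: moving the weight.** Put $y(s)=w+s\mathbf 1_e$ for $s\ge0$. We claim that $Q\in J_{y(s)}$ for all $s$.

The ideal $J_{y(s)}$ depends only on the signs of $y(s)\cdot c=w\cdot c+sc_e$ for circuit vectors $c$. These signs change at finitely many values $s_0>0$. By (W1), at each such value exactly one pair $\pm c$ is orthogonal to $y(s_0)$. Choose the sign so that $c_e=-1$. Then $w\cdot c=s_0>0$, so $\deg_cQ<|c^+|$.

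For $s$ just below $s_0$ we have $J_{y(s)}=J_{y(s_0)}+(m_c)$. If $Q$ lies in this ideal, then $Q\in J_{y(s_0)}$ by Lemma 2. Also $J_{y(s_0)}\subseteq J_{y(s)}$ for $s$ just above $s_0$. Passing the values $s_0$ in order proves the claim.

For large $s$, a circuit vector with $y(s)\cdot c>0$ has either $c_e=1$, or $c_e=0$ and $w\cdot c>0$. In the first case $c_g=1$ whenever $x_g=x_e$, so $x_e^\ell$ divides $m_c$. Therefore
$$Q\in(x_e^\ell)+J^e,\qquad\text{where }J^e=(m_c: c\text{ a circuit vector},\ c_e=0,\ w\cdot c>0).\tag{6}$$

**Step 2: $x_e$ is a nonzerodivisor on $S/J^e$.** Let $A'$ be $A$ with column $e$ deleted. Use primes for the objects attached to $A'$ and the restriction of $w$.

Since $x_e\ne0$, the column $a_e$ is a combination of the others. So $A'$ has rank $r$, and the chosen rows remain independent. Write $\theta_i=\theta_i'+\alpha_iX_e$. The circuit vectors of $A'$ are those of $A$ with $c_e=0$. Hence
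$$S/J^e=\mathbb R[\Delta'][X_e]\big/(\theta_i'+\alpha_iX_e:1\le i\le r)\ \cong\ \mathbb R[\Delta']\otimes_{\mathbb R[\theta']}\mathbb R[X_e],$$
where $\theta_i'$ acts on $\mathbb R[X_e]$ as $-\alpha_iX_e$. By Lemma 1 for $A'$, this is a free $\mathbb R[X_e]$-module. So multiplication by $x_e$ on it is injective.

**Step 3: divisibility.** Write $Q=x_e^jQ_1$ with $x_e\nmid Q_1$, and suppose $j<\ell$. By (6), there is $R\in S$ with $x_e^j(Q_1-x_e^{\ell-j}R)\in J^e$. Step 2 gives $Q_1\in J^e+(x_e)$.

Restrict $Q_1$ to $F'=\{x\in F:x_e=0\}$. The restriction is nonzero and lies in $J'_w$. Its degree along any circuit vector $c$ of $A'$ is at most $\deg_cQ$. This contradicts the induction hypothesis. So $x_e^\ell$ divides $Q$.

**Step 4: conclusion.** Choose a circuit vector $c$ with $w\cdot c>0$. The forms $x_e$ with $e\in c^+$ all take the value $1$ at $c$, so any two are equal or non-proportional. Step 3 applies to each of them, and unique factorization gives $m_c\mid Q$. Then $\deg_cQ\ge\deg_cm_c=|c^+|$, a contradiction. ∎

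*Proof of Theorem C.* If $c$ is a circuit vector with $w\cdot c>0$, then $|c^+|\ge\frac12|\operatorname{supp}c|$ by (W2). So Proposition 3 gives $\mathcal H(A)\cap J_w=0$. The degree-preserving map $\mathcal H(A)\to S/J_w$ is therefore injective, and Lemma 1 gives $H_A\preceq I_A$. ∎

## 4. Proof of Theorem B

Let $A$ be the incidence matrix of $D_0$. For $x\in F=\ker A$, let $Y(x)$ be the $U\times W$ matrix whose $(u,v)$ entry is the sum of $x_e$ over the edges joining $u$ and $v$. The linear map $Y:F\to\mathcal Z_G$ is surjective. So we may regard $\mathcal M=\bigoplus_k\mathcal M_k$ as a graded subspace of $S$.

**Lemma 4.** $\mathcal M\subseteq\mathcal H(A)$.

*Proof.* A circuit vector $c$ is supported on a cycle, say of length $2\ell$. The matrix $Y(c)$ has at most $\ell$ nonzero rows, and its rows sum to zero. So its rank is at most $\ell-1$.

By multilinearity in the rows, any minor of $Y(x)+sY(c)$ has degree at most $\operatorname{rank}Y(c)$ in $s$. This is less than $\ell$. ∎

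**Lemma 5.** *$\dim\mathcal M$ is at least the number of hypertrees.*

*Proof.* Put $d=|W|-1$. Every hypertree $h$ is nonnegative and has $h(U)=d$. If $d=0$ there is one hypertree and the claim is clear, so assume $d\ge1$.

Let $L=\{z\in\mathbb R^W:z(W)=0\}$. We identify $L$ with $\mathbb R^d$ by dropping one coordinate. For $u\in U$, let $L_u\subseteq L$ consist of the vectors supported on the neighbours of $u$. Reading matrices by rows,
$$\mathcal Z_G=\Bigl\{(z_u)\in\bigoplus_{u\in U}L_u:\ \sum_uz_u=0\Bigr\}.$$

*Choice of bases.* We choose vectors $b_{u,1},\dots,b_{u,d}\in L_u$ for each $u$ so that, for every hypertree $h$,
$$B_h=(b_{u,j}:u\in U,\ 1\le j\le h_u)$$
is a basis of $L$.

To see that this is possible, first fix one $h$, arising from a spanning tree $T$. If the neighbours of $u$ in $T$ are $v_0,\dots,v_{h_u}$, take $b_{u,j}=\mathbf 1_{v_j}-\mathbf 1_{v_0}$ for $j\le h_u$. These $d$ vectors span $L$ because $T$ is connected. So $\det B_h$ is a nonzero polynomial in the choices. There are finitely many hypertrees, so a generic choice works for all of them.

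*Choice of points.* Choose $\beta\in L$ so that, for every hypertree $h$, all coefficients in
$$\beta=\sum_u\sum_{j\le h_u}\lambda^h_{u,j}\,b_{u,j}$$
are nonzero. This only requires avoiding finitely many hyperplanes. Put $q^h_u=\sum_{j\le h_u}\lambda^h_{u,j}b_{u,j}$. The point $q^h=(q^h_u)_{u\in U}$ lies in
$$\mathcal Z_\beta=\Bigl\{(z_u)\in\bigoplus_uL_u:\ \sum_uz_u=\beta\Bigr\},$$
which is a translate of $\mathcal Z_G$.

*Independent functions.* For $z\in\mathcal Z_\beta$, let $Q_h(z)$ be the determinant obtained from $\det B_h$ by replacing $b_{u,h_u}$ with $z_u$, for every $u$ with $h_u\ge1$. Then
$$Q_h(q^h)=\det B_h\prod_{u:\,h_u\ge1}\lambda^h_{u,h_u}\ne0.$$
If $h'\ne h$ is another hypertree, then $h'_u<h_u$ for some $u$, since $h'(U)=h(U)$. For this $u$, the vector $q^{h'}_u$ lies in the span of $b_{u,1},\dots,b_{u,h_u-1}$. Hence $Q_h(q^{h'})=0$. So the functions $Q_h$ are linearly independent on $\mathcal Z_\beta$.

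Fix $z^0\in\mathcal Z_\beta$. The functions $z\mapsto Q_h(z^0+z)$ are linearly independent on $\mathcal Z_G$. By multilinearity, each is a sum of determinants whose rows are either constant or distinct rows of $z$. Laplace expansion writes each such determinant as a linear combination of minors of $z$. So these functions lie in $\mathcal M$. ∎

*Proof of Theorem B.* Put $M(t)=\sum_k(\dim\mathcal M_k)t^k$. Lemma 4 and Theorem C give
$$M\preceq H_A\preceq I_{D_0}.$$
By [KP], $I_{D_0}(1)$ is the number of hypertrees. So Lemma 5 gives $M(1)\ge I_{D_0}(1)$. This forces
$$M=H_A=I_{D_0},$$
which proves part 1.

Let $D$ be any orientation of $G$. Its incidence matrix $A_D$ is obtained from $A$ by negating columns, so $H_{A_D}=H_A$. Theorem C now gives $I_{D_0}=H_{A_D}\preceq I_D$. ∎

## 5. Consequences and examples

**Corollary 6.**

1. *Among the facets of the symmetric edge polytope of a connected bipartite graph, the facet given by the standard orientation minimizes every coefficient of the $h^*$-polynomial, and hence the normalized volume.*
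2. *Among the Eulerian orientations of a connected plane Eulerian graph, an alternating orientation minimizes every coefficient of the parking function enumerator.*

Here *alternating* means that incoming and outgoing edges alternate around each vertex.

*Proof.* The facets in part 1 are the root polytopes of the semi-balanced orientations $D$, and their $h^*$-polynomials are the $I_D$ [KT1, KT2]. Apply Theorem B.

For part 2, the parking function enumerator of a connected Eulerian digraph is the interior polynomial of its dual oriented matroid [T]. The planar dual of a plane Eulerian graph is bipartite, and the dual of an alternating orientation is standard. Apply Theorem B again. ∎

Evaluating part 2 at $t=1$ recovers the theorem of Liu and Xu on arborescences [LX].

Theorem A also gives the depth of every polymatroidal ideal. Formulas for transversal ideals and ideals of Veronese type appear in [HRV].

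**Corollary 7.** *Let $P\subseteq\mathbb Z_{\ge0}^n$ be a polymatroid with $f(E)>0$. Let $R$ be the polynomial ring in $n$ variables over a field, and let $\mathfrak a=(x^a:a\in P)$. Then*
$$\operatorname{depth}R/\mathfrak a=f(E)-1-\min_\pi\sum_{X\in\pi}\bigl(f(X)-1\bigr).$$

*Proof.* Order the generators in decreasing lexicographic order. Suppose $b$ precedes $a$, and let $j$ be the first index where they differ. By (P1), $a+\mathbf 1_j-\mathbf 1_i\in P$ for some $i>j$, and this vector also precedes $a$.

So the colon ideal of the earlier generators by $x^a$ is generated by the variables $x_j$ for which $a+\mathbf 1_j-\mathbf 1_i\in P$ for some $i>j$. These $j$ are the inactive elements for $-a\in-P$ in the reversed order.

For an ideal with linear quotients, the projective dimension is the largest number of variables generating one of these colon ideals [HT]. The polymatroid $-P$ has total $-f(E)$ and supermodular function $-f$. So Theorem A gives
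$$\operatorname{pd}\mathfrak a=n-f(E)+\min_\pi\sum_{X\in\pi}(f(X)-1).$$
The Auslander–Buchsbaum formula gives $\operatorname{depth}R/\mathfrak a=n-1-\operatorname{pd}\mathfrak a$. ∎

**Dominating vertices.** Suppose $u\in U$ and $v\in W$ are each adjacent to the whole opposite class. A matrix in $\mathcal Z_G$ is then freely determined by its entries on $G-u-v$. The nonzero minors of that submatrix form a basis of $\mathcal M$. So Theorem B recovers the Ohsugi–Tsuchiya formula [OT]: the coefficient of $t^k$ counts the perfectly matchable $2k$-vertex sets of $G-u-v$. For complete bipartite graphs, the same set of minors appears in Rowland and Wu's work on Sinkhorn limits [RW].

**A non-bipartite example.** Take a square with triangles attached along three of its sides. By [KT1, Section 3], it has orientations with interior polynomials
$$1+4t+6t^2+2t^3\qquad\text{and}\qquad 1+4t+7t^2+t^3,$$
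and no orientation is coefficientwise minimal.

Use coordinates $s_0,s_1,s_2,s_3$ on $F$ corresponding to the square and the three triangles. These four cycles force elements of $\mathcal H(A)$ to be multilinear. The hexagons exclude the monomials divisible by $s_0s_is_j$ with $1\le i<j\le3$, and the remaining cycles impose nothing further. Hence $H_A=1+4t+6t^2+t^3$. For this graph Theorem C gives the exact minimum of each coefficient, although no single orientation attains all of them.
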